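# Quenched stochastic targets: a viability theorem and a comparison principle under controlled common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchard, Djehiche and Kharroubi proved a geometric dynamic programming principle for steering the conditional law of a McKean–Vlasov diffusion into a target. From it they derived a geometric PDE as a necessary condition. We extend the principle to Borel targets and idiosyncratic noise, and we prove the converse on the PDE side. The equation has a smallest supersolution, whose zero set consists exactly of the laws that strong controls can steer to the target with arbitrary precision, or equivalently that relaxed controls can steer to it almost surely. We also prove a viability theorem, a comparison principle on Wasserstein space, and an algebraic rate for the particle approximation. Both volatilities may be degenerate and may depend on the state, the law and the individual control.

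## 1. Introduction

Consider
$$dX_s=b\,ds+\sigma\,dW_s+a\,dB_s,\qquad \mu_s=\operatorname{Law}(X_s\mid B),\tag{1}$$
where the coefficients are evaluated at $(s,X_s,\mu_s,\nu_s)$ and $\nu$ is a control. Let $\mathcal V$ be the set of $(t,\mu)$ from which some control achieves $\mu_T\in G$ almost surely.

For $\sigma=0$ and closed $G$, the paper [BDK] proves a geometric dynamic programming principle (DPP) for $\mathcal V$, extending [ST]. It deduces that the lift of $\mathbf 1_{\mathcal V^c}$ to $L^2$ is a viscosity supersolution of a geometric equation. Under an additional Lipschitz selection hypothesis (H2), it is also a subsolution. No converse or uniqueness result is obtained.

**Best previous results.**

* *Dynamic programming.* [DPT] proves the DPP for expected costs in great generality. In the strong formulation with individual controls, it requires regular costs.
* *Viability.* The finite-dimensional theory is in [BPQR, BJ]. On Wasserstein space there are results for deterministic dynamics [A] and for diffusions without common noise [BGL]. Uncontrolled measure-valued martingale problems are treated in [LS].
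* *Comparison on Wasserstein space.* [BCEQTZ] treats an uncontrolled $a(t,x)$ and a law-independent $\sigma$, both $C^2$ in $x$, with $\mathcal W_1$-Lipschitz data. [BEHZ] treats a smooth uncontrolled $a(x,\mu)$ in dimension one. [BEZ1] treats state-independent common noise. [ZTZ] covers coefficients as general as ours, but for an equation on the space of processes, with singular test functions that are not law invariant.
* *Particle limits.* Rates are proved in [DDJ, CDJM, BEZ2], and the optimal rate for constant volatilities in [M]. None of these lets each particle control its own exposure to the common noise.

**What is new.** Theorem A extends the main theorem of [BDK]. Theorem B, our main result, supplies the missing converse and uniqueness. To my knowledge, Theorems C, D and E are the first viability theorem, comparison principle on Wasserstein space, and particle rate for general bounded Lipschitz coefficients with $a=a(t,x,\mu,u)$.

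Theorem B differs from [BDK] in two respects. It concerns the relaxation $\widehat{\mathcal V}$ of $\mathcal V$, and it uses test functions on Wasserstein space. Section 8 shows that both changes are needed: the equation does not determine $\mathcal V$, and the converse is false for lifted test functions.

**Method.** We construct smooth classical subsolutions that approximate the value function (Theorem F). In finite dimension this duality goes back to [FV]. Our construction combines a penalized form of Krylov's shaking of coefficients [K2] with a Fourier mollification inspired by [CD]. The key point is that the mollification of a controlled flow is again a controlled flow, with slightly perturbed coefficients. The ideas of comparing semisolutions, and particle systems, with smooth approximations of the value appear in [CGKPR] and [DDJ] respectively.

## 2. Setting and results

Let $\mathcal W$ be the 2-Wasserstein distance on $\mathcal P_2=\mathcal P_2(\mathbb R^d)$. Write $Q=[0,T]\times\mathcal P_2$ and $\mu(h)=\int h\,d\mu$. We assume throughout:

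**(A)** The action set $U$ is Polish. The coefficients $c=(b,\sigma,a)$ and the running cost $f$ are bounded continuous functions of $(t,x,\mu,u)$. Uniformly in the other variables, they are Lipschitz in $(x,\mu)$ and uniformly continuous in $t$. The terminal cost $g:\mathcal P_2\to\mathbb R$ is bounded and Lipschitz.

Constants $C$ depend only on $T$, the dimensions, and the bounds and Lipschitz constants in (A).

### Controls

The canonical space carries a uniform variable $\xi$ and Brownian motions $W,B$, all independent. A *control* is a pair $\kappa=(\chi,\nu)$, where $\chi\in L^2$ is a function of $\xi$, and $\nu$ is $U$-valued and predictable for $(\xi,W,B)$.

To start at time $t$, we delay $W,B,\nu$ by $t$ and solve (1) with $X_t=\chi$. The control is *from* $(t,\mu)$ if $\chi\sim\mu$. In [BDK] controls may also depend on $B$ before time $t$. Freezing that path shows that this does not change $\mathcal V$.

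Let $\Pi(\mu)$ be the set of laws on $\mathbb R^d\times U$ with first marginal $\mu$. Put $m_s=\operatorname{Law}(X_s,\nu_s\mid B)$ and $f^m=\int f(t,x,\mu,u)\,m(dx,du)$. Define
$$J(t,\kappa)=E\Big[\int_t^Tf^{m_s}ds+g(\mu_T)\Big],\qquad v(t,\mu)=\inf_{\kappa\text{ from }(t,\mu)}J(t,\kappa).$$

Let $\widehat{\mathcal V}\supset\mathcal V$ be the set of $(t,\mu)$ from which, for every $\varepsilon>0$, some control achieves $P(\operatorname{dist}(\mu_T,G)>\varepsilon)<\varepsilon$.

### The equations

The class $\mathcal T$ of test functions consists of
$$\phi(t,\mu)=F(t,\mu(h_1),\dots,\mu(h_n)),$$
where $F$ and the $h_i$ are $C^2$ and the $\nabla^2h_i$ are bounded. For $m\in\Pi(\mu)$ set
$$\beta^mh=\int\Big(b\cdot\nabla h+\tfrac12(\sigma\sigma^\top+aa^\top):\nabla^2h\Big)dm,\qquad \alpha^mh=\int a^\top\nabla h\,dm,$$
$$\mathcal L^m\phi=\partial_tF+\sum_i\partial_iF\,\beta^mh_i+\tfrac12\sum_{i,j}\partial_{ij}F\,\alpha^mh_i\cdot\alpha^mh_j,\qquad \mathcal N^m\phi=\sum_i\partial_iF\,\alpha^mh_i .$$
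The Bellman operator and the geometric operator are
$$\mathcal H_f\phi=\inf_{m\in\Pi(\mu)}(\mathcal L^m\phi+f^m),\qquad \mathcal H^\perp\phi=\sup_{\varepsilon>0}\ \inf\{\mathcal L^m\phi: m\in\Pi(\mu),\ |\mathcal N^m\phi|\le\varepsilon\}.$$
The *geometric equation* $-\mathcal H^\perp w=0$ is the equation of [BDK], written in terms of the joint law of position and action.

We have $\mathcal L^me^{\lambda\phi}=\lambda e^{\lambda\phi}(\mathcal L^m\phi+\frac\lambda2|\mathcal N^m\phi|^2)$, and $\mathcal L^m\phi$ is bounded in $m$. Therefore, at each $p\in Q$,
$$\mathcal H^\perp\phi(p)\le0\iff \mathcal H_0e^{\lambda\phi}(p)\le0\ \text{ for all }\lambda>0.\tag{2}$$

A *supersolution* for $\mathcal H\in\{\mathcal H_f,\mathcal H^\perp\}$ is a lower semicontinuous $w:Q\to(-\infty,\infty]$, bounded below, with the following property. Whenever $\phi\in\mathcal T$ and $w-\phi$ has a finite local minimum at $(t,\mu)$ with $t<T$, we have $\mathcal H\phi(t,\mu)\le0$.

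For subsolutions we follow the idea of [CTQ, BCEQTZ] and let test functions see the action. For finite $A\subset U$, a *labelled test function* on $[0,T]\times\mathcal P_2(\mathbb R^d\times A)$ is defined as above with $h_i=h_i(x,u)$. The operator $\mathcal L^m$ is given by the same formula, with derivatives in $x$. Write $\bar m$ for the first marginal of $m$. A *subsolution* for $\mathcal H_f$ is a bounded upper semicontinuous $w$ such that, for every finite $A$ and labelled $\phi$, we have $\mathcal L^m\phi+f^m\ge0$ at each local maximum of $w(t,\bar m)-\phi(t,m)$ with $t<T$.

A *relaxed flow* from $(t,\mu)$ is a continuous adapted $\mathcal P_2$-valued process on some filtered space, with $\mu_t=\mu$, such that
$$\phi(s,\mu_s)-\int_t^s\mathcal H_0\phi(r,\mu_r)\,dr$$
is a local submartingale for every $\phi\in\mathcal T$. This includes the flows of strong and weak controls. It also includes continuous solutions of martingale problems whose generator is a mixture of the $\mathcal L^m$.

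### Results

**Theorem A (exact geometric DPP).** Let $G$ be Borel. Then $\mathcal V$ is analytic. For every $B$-stopping time $\theta$ with values in $[t,T]$, we have $(t,\mu)\in\mathcal V$ if and only if some control from $(t,\mu)$ achieves $(\theta,\mu_\theta)\in\mathcal V$ a.s. Uniform continuity in time is not needed here.

**Theorem B (characterization).** Let $G$ be closed and nonempty.

1. The set $\widehat{\mathcal V}$ is closed, and $\mathbf 1_{\widehat{\mathcal V}^c}$ is the smallest supersolution $w$ of the geometric equation with $w(T,\cdot)\ge\mathbf 1_{G^c}$.
2. The set $\widehat{\mathcal V}$ is the zero set of the unique viscosity solution of $-\mathcal H_0w=0$ with $w(T,\cdot)=1\wedge\operatorname{dist}(\cdot,G)$.
3. A point $p$ lies in $\widehat{\mathcal V}$ if and only if some relaxed flow from $p$ has $\mu_T\in G$ a.s. Such a flow stays in $\widehat{\mathcal V}$ at all times. Conversely, if some relaxed flow from $p$ is a.s. in $\widehat{\mathcal V}$ at some stopping time, then $p\in\widehat{\mathcal V}$.
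4. Call $\phi\in\mathcal T$ a *barrier* if it is bounded above, $\mathcal H_0\phi\ge0$ on $Q$, and $\phi(T,\cdot)\le0$ on $G$. Then $p\notin\widehat{\mathcal V}$ if and only if some barrier is positive at $p$.
5. Let $O\subset[0,T)\times\mathcal P_2$ be open in $Q$, and let $\phi\in\mathcal T$ satisfy $\mathcal H^\perp\phi\le0$ on $O$. If $\widehat{\mathcal V}$ contains $\{\phi<0\}\cap\partial O$, then it contains $\{\phi<0\}\cap O$.

Part 5 is the geometric subsolution property (see the end of Section 6). It requires no hypothesis such as (H2).

**Theorem C (viability).** For closed $K\subset Q$, the following are equivalent.

1. $\mathbf 1_{K^c}$ is a supersolution of the geometric equation.
2. $\mathcal H_0\phi(t,\mu)\le0$ whenever $\phi\in\mathcal T$ and $\phi|_K$ has a local maximum at $(t,\mu)$ with $t<T$.
3. From each point of $K$ there is a sequence of controls along which $\sup_s\operatorname{dist}((s,\mu_s),K)\to0$ in probability.
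4. From each point of $K$ there is a relaxed flow that stays in $K$ a.s.

**Theorem D (comparison).** Let $w_1$ be a subsolution and $w_2$ a supersolution for $\mathcal H_f$, with $w_1(T,\cdot)\le g\le w_2(T,\cdot)$. Then $w_1\le v\le w_2$. The function $v$ is both a subsolution and a supersolution, so it is the unique viscosity solution with terminal value $g$.

Finally, consider $N$ particles started at $\mathbf x=(x_1,\dots,x_N)$, with empirical measure $\mu_{\mathbf x}$. Particle $i$ solves (1) with its own $W^i$ and $\nu^i$, and with the empirical measure $\mu_s^N$ in place of $\mu_s$. Each $\nu^i$ may use $B$, all the $W^j$, and independent initial randomness. Let $v^N(t,\mathbf x)$ be the infimum of $E[\int_t^Tf^{m_s^N}ds+g(\mu_T^N)]$, where $m_s^N$ is the empirical law of positions and actions.

**Theorem E (particles).**
$$|v^N(t,\mathbf x)-v(t,\mu_{\mathbf x})|\le C\big(1+\mu_{\mathbf x}(|\cdot|^4)\big)\,N^{-1/(8d+11)}.$$

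In particular, suppose $\mu_{\mathbf x^N}\to\mu$ with bounded fourth moments. Then $(t,\mu)\in\widehat{\mathcal V}$ exactly when the particles can be steered so that $\operatorname{dist}(\mu^N_T,G)\to0$ in probability. We do not claim that the exponent is optimal.

## 3. Preliminaries and Theorem A

### Standard estimates

Since $\mathcal W^2(\mu_s,\mu'_s)\le E[|X_s-X'_s|^2\mid B]$, Picard iteration gives a unique strong solution of (1). Let $X'$ use the same $\nu$, the initial value $\chi'$, and coefficients $c+z$ for a bounded predictable $z$. The Burkholder–Davis–Gundy and Gronwall inequalities give
$$E\sup_s|X_s-X_s'|^2\le C\Big(E|\chi-\chi'|^2+E\int_t^T|z_s|^2ds\Big),\tag{3}$$
$$E\sup_{r\le r'\le s}|X_{r'}-X_r|^4\le C(s-r)^2.\tag{4}$$

Controls form a Polish space, with $L^2$ convergence for $\chi$ and convergence in measure for $\nu$. The same estimates and dominated convergence show that $J$ and the law of $\mu_T$ are continuous in $(t,\kappa)$.

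Feeding a control with another uniform variable that is a function of $\xi$ does not change $(m_s)$. We call this *re-seeding*. It makes additional independent initial randomness available whenever we need it.

Itô's formula and conditioning on $B$ give $d\mu_s(h)=\beta^{m_s}h\,ds+\alpha^{m_s}h\cdot dB_s$. Hence
$$d\phi(s,\mu_s)=\mathcal L^{m_s}\phi\,ds+\mathcal N^{m_s}\phi\cdot dB_s.\tag{5}$$
The functions $\phi$, $\mathcal L^m\phi$ and $\mathcal N^m\phi$ are bounded on bounded subsets of $Q$, uniformly in $m$.

Moreover, $\mathcal H_f\phi$ is continuous. Indeed, let $(t_n,\mu_n)\to(t,\mu)$. Gluing with an optimal coupling of $\mu_n$ and $\mu$ turns any element of $\Pi(\mu)$ into one of $\Pi(\mu_n)$ with the same action, and conversely. By (A), the resulting change in $\mathcal L^m\phi+f^m$ tends to zero uniformly in $m$.

Let $t<T$ and $m\in\Pi(\mu)$, and take the *constant control* $\nu\equiv u$ with $(\chi,u)\sim m$. Let $\theta_\delta$ be the minimum of $t+\delta$ and the exit time from a fixed ball around the starting point. The drift in (5) is continuous in $s$, so
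$$\lim_{\delta\downarrow0}\frac1\delta E\Big[\phi(\theta_\delta,\mu_{\theta_\delta})-\phi(t,\mu)+\int_t^{\theta_\delta}f^{m_s}ds\Big]=\mathcal L^m\phi+f^m.\tag{6}$$
The same holds for labelled test functions, with $m_s$ in place of $\mu_s$. Stopping is unnecessary if $F$ and the $h_i$ have bounded derivatives. Taking $f=0$ in (6), we obtain:
$$\text{at a local minimum of }\phi\text{ with }t<T,\quad \mathcal L^m\phi\ge0\ \text{ for all }m\in\Pi(\mu).\tag{7}$$

### Conditioning and concatenation

**Lemma 1.** Let $\kappa$ be a control from $(t,\mu)$, let $\theta$ be a $B$-stopping time in $[t,T]$, and let $\omega$ denote the path of $B$ stopped at $\theta$.

(a) For a.e. $\omega$, there is a control $\kappa_\omega$ from $(\theta,\mu_\theta)(\omega)$ whose flow has the conditional law of $(m_s)_{s\ge\theta}$ given $\omega$.

(b) Let $\kappa_\omega$ be any Borel family of controls from $(\theta,\mu_\theta)(\omega)$. Then some control from $(t,\mu)$ has the same flow as $\kappa$ up to $\theta$ and satisfies (a) with this family.

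*Proof.* Let $W^\theta,B^\theta$ be the increments after $\theta$. We use the standard fact that the solution of a Lipschitz SDE, conditioned on the past at $\theta$, solves the equation with that past frozen, driven by these increments [CTT].

(a) Given $\omega$, the time $\theta$ is deterministic, and $(\xi,W_{\cdot\wedge\theta})$, $W^\theta$, $B^\theta$ are independent. Realize the first of these as a function of a uniform variable. Then $X_\theta$ and the remainder of $\nu$ form the required control.

(b) Split $\xi$ into independent uniforms $\xi_1,\xi_2$, and re-seed $\kappa$ with $\xi_1$. Take jointly measurable versions of $\kappa_\omega=(\chi_\omega,\nu_\omega)$. By disintegration, there is a Borel map $\Xi$ such that $\Xi(\omega,x,\xi_2)$ has the conditional law of a uniform variable $y$ given $\chi_\omega(y)=x$. Put $\xi'=\Xi(\omega,X_\theta,\xi_2)$.

Given $B$, the variable $X_\theta$ has the law of $\chi_\omega$, and $X_\theta,\xi_2,W^\theta$ are independent. So, given $B$, the variable $\xi'$ is uniform and independent of $W^\theta$, and $\chi_\omega(\xi')=X_\theta$. After $\theta$, use the action $\nu_\omega(\xi',W^\theta,B^\theta)$. By uniqueness for (1), the continuation is the state generated by $\kappa_\omega$ with these inputs. ∎

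*Remark.* The re-seeding matters. Section 3 of the arXiv version of [BDK] asserts that every $\chi$ with a reachable law can itself be steered to the target. This can fail. Take $dX=\nu\,ds$ in $\mathbb R^2$, with $|\nu|\le1$ and $T-t=1$. An independent fair sign moves the uniform law on $[0,1]\times\{0\}$ to the uniform law on $[0,1]\times\{-1,1\}$, and any such motion is vertical. If $\chi$ generates $\sigma(\xi)$, then for fixed $B$ the set of points moving up would fill exactly half of every interval. That is impossible.

**Proof of Theorem A.** The set $\{(t,\operatorname{Law}(\chi),\kappa):P(\mu_T\in G)=1\}$ is Borel, and $\mathcal V$ is its projection. Necessity of the condition follows from Lemma 1(a).

For sufficiency, recall that a Borel subset of a product of Polish spaces has a universally measurable selector on its projection (Jankov–von Neumann; [BS, Prop. 7.49]). This selector agrees with a Borel map almost everywhere for the law of $(\theta,\mu_\theta)$. Apply Lemma 1(b). ∎

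**Lemma 2.** For any $B$-stopping times $\theta=\theta^\kappa$ in $[t,T]$,
$$v(t,\mu)=\inf_\kappa E\Big[\int_t^\theta f^{m_s}ds+v(\theta,\mu_\theta)\Big].\tag{8}$$
Moreover, $|v(t,\mu)-v(t',\mu')|\le C(|t-t'|^{1/2}+\mathcal W(\mu,\mu'))$.

*Proof.* After re-seeding a control from $(t,\mu)$, we can couple $\chi$ optimally with some $\chi'\sim\mu'$. So (3) gives the Lipschitz bound in $\mu$. Also $v$ is upper semicontinuous in $t$, as an infimum of continuous functions. Hence $v$ is Borel.

Lemma 1(a) gives "$\ge$" in (8). Selecting $\varepsilon$-optimal controls as above and applying Lemma 1(b) gives "$\le$". The estimate in time follows from (8), (4) and the Lipschitz bound. ∎

### A tail functional

For $R\ge1$ put
$$\ell_R(x)=\frac{|x|^4}{R^2+|x|^2},\qquad e_R(\mu)=R^{-2}+\mu(\ell_R).$$
Then $e_R(\mu)\downarrow0$ as $R\to\infty$, and
$$\ell_R\ge\tfrac12\min(|x|^4/R^2,|x|^2),\qquad |x|^2\le R^2+\ell_R.\tag{9}$$
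A set on which $e_R\to0$ uniformly has uniformly integrable second moments, so it is relatively compact in $\mathcal P_2$.

Differentiation gives
$$|\nabla\ell_R|\le\frac{4|x|^3}{R^2+|x|^2},\qquad|\nabla^2\ell_R|\le\frac{C|x|^2}{R^2+|x|^2}.$$
Both are at most $C(R^{-2}+\ell_R)$. Thus $|\mathcal L^me_R|\le C_0e_R$, with $C_0$ independent of $R$ and $m$. Setting $\gamma(t)=e^{(C_0+1)(T-t)}$, we get
$$\mathcal L^m(\gamma e_R)\le-\gamma e_R.\tag{10}$$

**Lemma 3.** The laws of the flows generated by controls from a fixed $(t,\mu)$ are tight on $C([t,T];\mathcal P_2)$. Every limit point is the law of a relaxed flow.

*Proof.* Choose $R_k\uparrow\infty$ with $e_{R_k}(\mu)\le2^{-k}$, and put $\Psi=\sum_k e_{R_k}$. Since $e_{R_k}\le\Psi/k$, the sublevel sets of $\Psi$ are relatively compact. By (5) and (10), $E\Psi(\mu_s)\le C$. So the marginals are tight, and (4) with Kolmogorov's criterion gives tightness of the paths.

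Multiply $\phi\in\mathcal T$ by a smooth compactly supported cutoff of $\mu(|\cdot|^2)$. Then $\phi$ and $\mathcal H_0\phi$ are bounded and continuous. The submartingale inequalities given by (5), tested against nonnegative bounded continuous functions of the past, therefore pass to the limit. Localization removes the cutoff. ∎

The next lemma is a variational principle of Borwein–Preiss type.

**Lemma 4.** Let $Y:Q\to[-\infty,\infty)$ be upper semicontinuous and bounded above, with $Y(p_0)>0$. There is $\psi\in\mathcal T$, with $\psi>0$ and $\mathcal L^m\psi\le-\psi$ for all $m$, such that $Y-\psi$ attains a positive maximum.

*Proof.* Put $Y_0=Y$. For $k\ge1$, choose $p_k$ with $Y_{k-1}(p_k)\ge\sup Y_{k-1}-4^{-k}$. Then choose $R_k$ so large that $\gamma e_{R_k}\le\min(2^{-k},Y(p_0)/2)$ at $p_0,\dots,p_k$. Set $Y_k=Y_{k-1}-2^{-k}\gamma e_{R_k}$.

Let $\psi=\gamma\sum_{k\ge1}2^{-k}e_{R_k}$. The function $\sum_k2^{-k}\ell_{R_k}$ is $C^2$ with bounded Hessian, so $\psi\in\mathcal T$. By (10), $\mathcal L^m\psi\le-\psi$. Also $(Y-\psi)(p_0)>0$, and
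$$\sup(Y-\psi)\ge Y_{k-1}(p_k)-\sum_{i\ge k}4^{-i}\ge\sup Y_{k-1}-3\cdot4^{-k}.$$
Since $2^{-k}e_{R_k}\le\sup Y_{k-1}-(Y-\psi)$, a maximizing sequence for $Y-\psi$ satisfies $\limsup e_{R_k}\le3\cdot2^{-k}$ for each $k$. It is therefore relatively compact, and the maximum is attained. ∎

## 4. Smooth subsolutions

**Theorem F.** For all integers $R\ge2$ and $\Lambda\ge1$ there is $\phi_{R,\Lambda}\in\mathcal T$ such that, on $Q$,
$$\mathcal H_f\phi_{R,\Lambda}\ge0,\qquad v-C(\Lambda e_R+\Lambda^{-1})\le\phi_{R,\Lambda}\le v .$$
In particular, $v=\sup_{R,\Lambda}\phi_{R,\Lambda}$.

*Proof.* Write $\mathcal E=\Lambda e_R+\Lambda^{-1}$, so that $\sqrt{e_R}\le\mathcal E$. Extend $c$ and $f$ to times in $[-1,0]$ by their values at time $0$.

**Step 1: a penalized problem.** Add a second control $z$ with $|z|\le M$. The constant $M$ depends only on $\|c\|_\infty$ and is fixed in Step 3. Use the coefficients $c+z$ and the running cost $f+\Lambda|z|^2$. This problem satisfies (A), so its value $\tilde v$ is continuous and obeys (8).

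Put $y^2=E\int|z|^2ds$. By (3), the penalized cost of $(\chi,\nu,z)$ is at least $J(t,(\chi,\nu))-Cy+\Lambda y^2$. Since $z=0$ is allowed,
$$v-C/\Lambda\le\tilde v\le v.\tag{11}$$

**Step 2: mollification.** Give the torus $[-\pi,\pi)^d$ its normalized measure $dy$. Let $n=R^2$, and let $\mathsf J$ be the Jackson kernel, the probability density proportional to
$$\prod_{i=1}^d\Big(\frac{\sin(ny_i/2)}{\sin(y_i/2)}\Big)^4 .$$
It is an even trigonometric polynomial of degree at most $2n$ in each variable, and $\int|y|^2\mathsf J\,dy\le Cn^{-2}=CR^{-4}$.

Let $\vartheta_1,\dots,\vartheta_D$ list the functions $\cos(k\cdot y)$ and $\sin(k\cdot y)$ for $k\in\mathbb Z^d$ with $0<|k|_\infty\le2n$, taking one $k$ from each pair $\pm k$. Then $D\le CR^{2d}$, and
$$\int\mathsf J(y-x/R)\,\mu(dx)=1+\sum_{j}\mu(h_j)\,\vartheta_j(y).$$
Here $h_j(x)$ is $\vartheta_j(x/R)$ times a constant of modulus at most $2$. In particular $|\nabla h_j|\le CR$. Put $\mathbf p(\mu)=(\mu(h_j))_{j\le D}$.

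The set $\Delta=\{\mathbf p\in\mathbb R^D:1+\sum_j p_j\vartheta_j\ge0\}$ is compact and convex. It contains every $\mathbf p(\mu)$ and the cube $[-1/D,1/D]^D$. Define
$$S(y)=R(\sin y_1,\dots,\sin y_d),\qquad \Theta(\mathbf p)=S_\#\Big(\big(1+\textstyle\sum_j p_j\vartheta_j\big)dy\Big)\in\mathcal P_2\quad(\mathbf p\in\Delta).$$

Let $\eta=R^{-4}$. Choose $0<\tau\le R^{-2}$ so that $c$ and $f$ vary by at most $1/R$ over time intervals of length $\tau$. Let $\rho_0$ be a smooth probability density supported in $(0,\tau)$. Let $\rho(q)=\prod_jD\rho_1(Dq_j)$, where $\rho_1$ is a fixed smooth probability density supported in $(-1,1)$. Set
$$F(t,\mathbf p)=\iint\tilde v\big(t-r,\Theta((1-\eta)\mathbf p+\eta q)\big)\rho_0(r)\rho(q)\,dr\,dq,\qquad\Phi(t,\mu)=F(t,\mathbf p(\mu)).$$
Here $\tilde v(\cdot,\Theta(\cdot))$ is extended by zero outside $[-1,T]\times\Delta$. The extension is never used when evaluating $\Phi$ on $Q$.

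Up to a dilation, $F$ is the convolution of a bounded compactly supported function with a smooth kernel. So $F\in C_c^\infty$ and $\Phi\in\mathcal T$. Differentiating the kernel gives
$$|\partial_{jk}F|\le C(D/\eta)^2.\tag{12}$$

**Step 3: the mollified flow is a controlled flow.** Fix $t<T$, $\mu$, $m\in\Pi(\mu)$, and $r,q$ in the supports of $\rho_0,\rho$. Let $X$ be generated by the constant control with $(\chi,u)\sim m$.

After re-seeding, take variables $Z\sim\mathsf J\,dy$, $Y\sim\Theta(q)$ and $I\sim\operatorname{Bernoulli}(\eta)$. They are functions of $\xi$, independent of each other and of $(\chi,u,W,B)$. Define
$$X_s'=\begin{cases}S(X_s/R+Z),&I=0,\\ Y,&I=1.\end{cases}$$
Because $S$ is periodic, the law of $X'_s$ given $B$ is exactly
$$\mu_s'=\Theta\big((1-\eta)\mathbf p(\mu_s)+\eta q\big).\tag{13}$$

By (9),
$$|S(x/R)-x|^2\le\min(|x|^4/R^2,4|x|^2)\le8\ell_R(x).$$
Also $|S(x/R+Z)-S(x/R)|\le R|Z|$. On $\{I=1\}$, (9) gives $|X_s'-X_s|^2\le C(R^2+\ell_R(X_s))$. Hence
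$$\mathcal W^2(\mu'_s,\mu_s)\le E[|X_s'-X_s|^2\mid B]\le C\big(\mu_s(\ell_R)+R^2E|Z|^2+\eta R^2\big)\le Ce_R(\mu_s).\tag{14}$$

The process $X'$ is an Itô process driven by $(W,B)$. Call its coefficients $c'_s$. They vanish on $\{I=1\}$. On $\{I=0\}$,
$$dX_s'^{\,i}=\cos(X_s^i/R+Z^i)\,dX^i_s-\frac1{2R}\sin(X_s^i/R+Z^i)\,d\langle X^i\rangle_s .$$
By (9), $|1-\cos(x_i/R+Z^i)|^2\le C(|Z|^2+\ell_R(x))$. Therefore
$$E\big[|c_s'-c(s,X_s,\mu_s,u)|^2\mid B\big]\le Ce_R(\mu_s).$$

Now put
$$z_s=c_s'-c(s-r,X_s',\mu_s',u).$$
This process is bounded by a constant depending only on $\|c\|_\infty$, which we take as $M$. The last estimate, (14), (A) and the choice of $\tau$ give
$$E[|z_s|^2\mid B]\le Ce_R(\mu_s),\qquad E[f(s-r,X_s',\mu_s',u)\mid B]\le f^{m_s}+C\sqrt{e_R(\mu_s)}.$$

By the definition of $z$, the variable $X'_s$ is the state at time $s-r$ of the penalized system started at time $t-r$ with the control $(X_t',(u,z))$. So (8) for $\tilde v$ yields, for $0<\delta\le T-t$,
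$$\tilde v(t-r,\mu_t')\le E\Big[\tilde v(t+\delta-r,\mu'_{t+\delta})+\int_t^{t+\delta}\big(f^{m_s}+C\mathcal E(\mu_s)\big)ds\Big].$$

**Step 4: conclusion.** The flow $(m_s)$ does not depend on $(r,q)$. Integrating against $\rho_0(r)\rho(q)$ and using (13), we obtain
$$\Phi(t,\mu)\le E\Big[\Phi(t+\delta,\mu_{t+\delta})+\int_t^{t+\delta}\big(f^{m_s}+C\mathcal E(\mu_s)\big)ds\Big].$$
Subtract $\Phi(t,\mu)$, divide by $\delta$, and apply (6). This gives $\mathcal L^m\Phi+f^m\ge-C_1\mathcal E$ for every $m$ and $t<T$.

Next, (11), Lemma 2, the bound $\tau\le R^{-2}$, and (14) at $s=t$ give
$$|\Phi-v|\le C(\Lambda^{-1}+\sqrt{e_R})\le C_1\mathcal E,$$
after enlarging $C_1$. Both inequalities extend to $t=T$ by continuity.

By (10), $\mathcal L^m(\gamma\mathcal E)\le-\mathcal E$. Hence
$$\phi_{R,\Lambda}=\Phi-C_1\gamma\mathcal E\tag{15}$$
has the required properties. ∎

## 5. Proof of Theorem D

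**Supersolutions lie above $v$.** Suppose $w_2(p_0)<v(p_0)$. By Theorem F, some $\phi=\phi_{R,\Lambda}$ satisfies $\phi(p_0)>w_2(p_0)$. Apply Lemma 4 to $Y=\phi-w_2$. Then $\phi-\psi-w_2$ attains a positive maximum at some point $p$.

This point has $t<T$, because $\phi\le g\le w_2$ at time $T$. So $\mathcal H_f(\phi-\psi)(p)\le0$. But $\mathcal H_f(\phi-\psi)\ge\mathcal H_f\phi+\psi>0$, a contradiction.

**Subsolutions lie below $v$.** We apply the previous result to an uncontrolled system. Fix $s\in(0,T]$ and a finite set $A=\{u_1,\dots,u_k\}\subset U$, identified with $\{1,\dots,k\}\subset\mathbb R$. Fix a bounded Lipschitz function $g'\ge w_1(s,\cdot)$.

Let $\zeta(y)=(1-|y|)^+$. Consider the system on $\mathbb R^{d+1}\ni(x,y)$ in which $y$ is constant and $x$ has coefficients $\sum_j\zeta(y-j)\,c(t,x,\bar m,u_j)$. Give it the horizon $s$, the running cost $-\sum_j\zeta(y-j)f(t,x,\bar m,u_j)$, and the terminal cost $-g'(\bar m)$. It satisfies (A).

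Define $\tilde w(t,m)=-w_1(t,\bar m)$ if $m$ is carried by $\mathbb R^d\times A$, and $\tilde w=+\infty$ otherwise. Test functions for the new system restrict to labelled test functions, with the same generator. So the subsolution property of $w_1$ makes $\tilde w$ a supersolution. By the first part, $\tilde w$ dominates the value of the new system.

The cost of an uncontrolled system depends only on its initial law. Letting $g'\downarrow w_1(s,\cdot)$, we therefore get
$$w_1(t,\mu)\le E\Big[\int_t^sf^{m_r}dr+w_1(s,\mu_s)\Big]\tag{16}$$
for every control from $(t,\mu)$ that takes finitely many values and is constant on $(t,s]$.

Now let $\nu$ take finitely many values and be constant on the intervals of a deterministic grid. Condition at each grid time as in Lemma 1(a), apply (16), and sum. This gives $w_1(t,\mu)\le J(t,\kappa)$. Such $\nu$ are dense for convergence in measure [K1, Lemma 3.2.6], and $J$ is continuous. Hence $w_1\le v$.

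**$v$ is a solution.** The subsolution property follows from "$\le$" in (8) for a constant control, together with the labelled version of (6).

Suppose that $v-\phi$ has a local minimum equal to $0$ at $p=(t,\mu)$ with $t<T$, and that $\mathcal H_f\phi(p)>0$. On a small closed ball around $p$ we have $v\ge\phi$ and $\mathcal H_f\phi\ge\varepsilon>0$. Let $\theta$ be the exit time from that ball. By (5), every control satisfies
$$E\Big[\int_t^\theta f^{m_s}ds+v(\theta,\mu_\theta)\Big]\ge v(p)+\varepsilon E[\theta-t].$$
By (4), $E[\theta-t]$ has a positive lower bound independent of the control. This contradicts (8). ∎

## 6. Proofs of Theorems C and B

**Proof of Theorem C.**

*1⇔2.* At $p\in K$, a local minimum of $\mathbf 1_{K^c}-\phi$ is the same as a local maximum of $\phi|_K$. At $p\notin K$ it is a local maximum of $\phi$, where $\mathcal H_0\phi\le0$ holds by (7). Both kinds of maxima are preserved by $\phi\mapsto e^{\lambda\phi}$. The equivalence now follows from (2) and $\mathcal H_0\le\mathcal H^\perp$.

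*2⇒3.* Take $f=1\wedge\operatorname{dist}((t,\mu),K)$ and $g=0$. The function equal to $0$ on $K$ and $+\infty$ elsewhere is a supersolution for $\mathcal H_f$. By Theorem D, $v=0$ on $K$.

From a point of $K$ with $t<T$, take a minimizing sequence whose flows converge in law (Lemma 3). The limit flow lies in $K$ at almost every time, hence at all times. So the continuous functional $\sup_s\operatorname{dist}((s,\mu_s),K)$ tends to zero in probability. The case $t=T$ is trivial.

*3⇒4.* Take a limit point, using Lemma 3.

*4⇒2.* Suppose $\mathcal H_0\phi(p)>0$ at a local maximum $p$ of $\phi|_K$. Take a relaxed flow from $p$ that stays in $K$, and stop it at its exit time $\theta>t$ from a small ball. The submartingale property gives $E\phi(\theta,\mu_\theta)>\phi(p)$. This contradicts maximality. ∎

**Proof of Theorem B.** Take $f=0$ and $g=1\wedge\operatorname{dist}(\cdot,G)$. Then $0\le v\le1$ and $\widehat{\mathcal V}=\{v=0\}$. This set is closed, and its section at time $T$ is $G$. Theorem D gives part 2.

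*Parts 3 and 4.* Along a relaxed flow, a barrier is a local submartingale bounded above, hence a submartingale. The countably many functions $\phi_{R,\Lambda}$ are barriers, with supremum $v$.

If $v(p)=0$, Lemma 3 gives a relaxed flow from $p$ with $\mu_T\in G$ a.s. Along any relaxed flow with $\mu_T\in G$ a.s., each barrier is nonpositive at all times. So all barriers are nonpositive at its starting point, and $v(s,\mu_s)=0$ for all $s$. If instead $v(p)>0$, then some $\phi_{R,\Lambda}(p)>0$.

Finally, if a relaxed flow from $p$ has $(\theta,\mu_\theta)\in\widehat{\mathcal V}$ a.s., then $\phi_{R,\Lambda}(p)\le Ev(\theta,\mu_\theta)=0$ for all $R,\Lambda$. Hence $v(p)=0$.

*Part 1.* By part 3 and Theorem C, $\mathbf 1_{\widehat{\mathcal V}^c}$ is a supersolution. Let $w$ be any supersolution of the geometric equation with $w(T,\cdot)\ge\mathbf 1_{G^c}$.

If $\phi$ touches $e^{\lambda w}$ from below, then locally $\lambda^{-1}\log\phi$ touches $w$ from below. So, by (2), $e^{\lambda w}$ is a supersolution for $\mathcal H_0$. Its terminal value is at least $1+(e^\lambda-1)g$. Theorem D gives
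$$e^{\lambda w}\ge1+(e^\lambda-1)v\qquad\text{for all }\lambda>0 .$$
Thus $w\ge0$. Letting $\lambda\to\infty$ shows that $w\ge1$ wherever $v>0$.

*Part 5.* Put $\psi=2e^{\lambda\phi}$. By (2), $\mathcal H_0\psi\le0$ on $O$, so by (7) it is a viscosity supersolution there. On $\partial O$, either $v=0$ or $\phi\ge0$, and in both cases $v<\psi$.

Let $w=\min(v,\psi)$ on $O$ and $w=v$ elsewhere. Then $w$ coincides with $v$ near every point outside $O$. On $O$ it is a minimum of two supersolutions. So $w$ is a supersolution with terminal value $g$, and Theorem D gives $v\le2e^{\lambda\phi}$ on $O$. Let $\lambda\to\infty$. ∎

**The usual subsolution inequality.** Let $w^*$ be the upper semicontinuous envelope of $\mathbf 1_{\widehat{\mathcal V}^c}$. Suppose $w^*-\phi$ has a local maximum at $p_0=(t_0,\mu_0)$, with $t_0<T$ and $\phi(p_0)=0$. If $p_0$ is interior to $\widehat{\mathcal V}$, then $\mathcal H^\perp\phi(p_0)\ge0$ by (7).

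Otherwise $\phi\ge0$ on $\widehat{\mathcal V}^c$ near $p_0$. The sets $\{\varrho\le r\}$, with
$$\varrho=|t-t_0|^2+\sum_{i\le n}|\mu(h_i)-\mu_0(h_i)|^2\in\mathcal T,$$
form a neighbourhood base at $p_0$. Take a small such set and apply part 5 to $O=\{\varrho<r\}$ and $\phi+\varepsilon(\varrho-r)$. Since $p_0$ is not interior to $\widehat{\mathcal V}$, for each $\varepsilon>0$ we must have $\mathcal H^\perp(\phi+\varepsilon\varrho)>0$ somewhere in $O$. So the upper relaxed limit of $\mathcal H^\perp$ at the derivatives of $\phi$ at $p_0$ is nonnegative. This is the intrinsic form of the inequality that [BDK] derives under (H2).

## 7. Proof of Theorem E

Put $M_4=\mu_{\mathbf x}(|\cdot|^4)$.

**Lower bound.** For any particle control, Itô's formula shows that $\phi_{R,\Lambda}(s,\mu_s^N)$ has drift
$$\mathcal L^{m_s^N}\phi_{R,\Lambda}+\frac1{2N}\sum_{j,k\le D}\partial_{jk}F\int\sigma^\top\nabla h_j\cdot\sigma^\top\nabla h_k\,dm_s^N .$$
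The term $\gamma\mathcal E$ in (15) is affine in $\mu$, so it contributes no correction. The stochastic integrals are square integrable. By (12), the correction is bounded by
$$CN^{-1}D^2(D/\eta)^2R^2\le CR^{8d+10}/N .$$
Take $\Lambda=R$, and note that $e_R(\mu_{\mathbf x})\le(1+M_4)/R^2$. Theorem F gives
$$v^N(t,\mathbf x)\ge v(t,\mu_{\mathbf x})-\frac{C(1+M_4)}R-\frac{CR^{8d+10}}N .$$
Choose $R=1+\lfloor N^{1/(8d+11)}\rfloor$.

**Upper bound.** Let $(\chi,\nu)$ be a control from $(t,\mu_{\mathbf x})$, and let $\xi^1,\dots,\xi^N$ be independent uniforms. Let $\pi$ be a permutation, measurable in these variables, that optimally matches $x_i$ with $\chi(\xi^{\pi(i)})$.

Give particle $i$ the action $\nu(\xi^{\pi(i)},W^i,B)$. Let $\bar X^i$ be the mean-field state with the same inputs, and let $\bar\mu^N_s$ be the empirical measure of the $\bar X^i_s$. The pairs $(\xi^j,W^{\pi^{-1}(j)})$ are i.i.d. and independent of $B$. So, given $B$, the measure $\bar\mu_s^N$ is the empirical measure of $N$ independent samples from $\mu_s$.

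By [FG, Theorem 1], with exponents $2$ and $7/2$, the expected squared $\mathcal W$-error of $N$ independent samples from a law $\lambda$ is at most $C\lambda(|\cdot|^4)^{1/2}N^{-\min(3/7,\,2/d)}$. Together with (4), this gives
$$\delta_N^2:=\sup_sE\,\mathcal W^2(\bar\mu_s^N,\mu_s)\le C(1+M_4)^{1/2}N^{-\min(3/7,\,2/d)}.$$
At time $t$ we have $N^{-1}\sum_i|x_i-\bar X^i_t|^2=\mathcal W^2(\bar\mu^N_t,\mu_t)$. Gronwall's lemma therefore gives $\sup_sN^{-1}\sum_iE|X^i_s-\bar X_s^i|^2\le C\delta_N^2$.

The two costs thus differ by at most $C\delta_N$, so $v^N\le v+C\delta_N$. This is stronger than the stated bound. ∎

## 8. Why the formulation is necessary

**Example 1: the equation does not determine $\mathcal V$.** In $\mathbb R^2$, take
$$dX^1=\nu\,ds,\qquad dX^2=\tanh(X^1)\,dB,\qquad G=\{\delta_0\}.$$
Compare $U=[-1,1]$ with $U=\{-1,1\}$. The operators $\mathcal L^m$ and $\mathcal N^m$ depend on $m\in\Pi(\mu)$ only through the conditional mean of $u$ given $x$. In both cases this mean is an arbitrary Borel function with values in $[-1,1]$. So the two problems have identical operators.

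In the first problem, $(t,\delta_0)\in\mathcal V$ for all $t$. In the second, $\mathcal V$ has no point with $t<T$. Indeed, $X_T^2=0$ a.s. forces $X^1\equiv0$ by Itô's isometry, and hence $\nu=0$.

**Example 2: the converse fails for lifted test functions.** Take $d=1$, $dX=\nu\,dB$ and $U=[-1,1]$. On Fréchet $C^{1,2}$ functions $\Phi$ on $[0,T]\times L^2$, the test class of [BDK], the lifted operators are
$$\tilde{\mathcal L}^u\Phi=\partial_t\Phi+\tfrac12\langle D^2\Phi\,u,u\rangle,\qquad\tilde{\mathcal N}^u\Phi=\langle D\Phi,u\rangle,$$
where $u$ is a $U$-valued random variable. Let $\pi_t$ be the law at time $t$ of the simple symmetric random walk with jump rate one. Put $K=\{(t,\chi):\chi\sim\pi_t\}$.

Suppose $\Phi|_K$ has a local maximum at $(t,\chi)$ with $t<T$, and let $\delta=1/n$. Since $\chi$ is discrete and the space is atomless, we can construct the following independently of $\chi$: a partition $A_1,\dots,A_n$ into events of probability $\delta$, an independent fair sign $\epsilon$, and variables $y_j\sim\pi_\delta$ with $\|y_j-\epsilon\mathbf 1_{A_j}\|_2\le C\delta$.

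Both $\chi+y_j$ and $\chi-y_j$ have law $\pi_{t+\delta}$. Averaging the two Taylor expansions gives, uniformly in $j$,
$$\delta\,\partial_t\Phi+\tfrac12\langle D^2\Phi\,\epsilon\mathbf 1_{A_j},\epsilon\mathbf 1_{A_j}\rangle\le o(\delta).$$
The sum over $j$ of the left side is the average of $\tilde{\mathcal L}^u\Phi$ over all choices of signs in $u=\sum_j\pm\epsilon\mathbf 1_{A_j}$. Hence $\inf_u\tilde{\mathcal L}^u\Phi\le0$. Applying this to $e^{\lambda\Phi}$, as in (2), shows that $\mathbf 1_{K^c}$ is a supersolution of the lifted geometric equation.

Nevertheless, for $G=\{\pi_T\}$ we have $(0,\delta_0)\notin\widehat{\mathcal V}$. Every control from that point gives $EX_T^4\le3T^2$. The law $\pi_T$ has fourth moment $3T^2+T$, and the fourth moment is lower semicontinuous on $\mathcal P_2$.

**Example 3: labels cannot be dropped from Theorem D.** Take $d=1$, $dX=\nu\,ds$, $U=[-1,1]$, $f=0$ and $g=(1-\sqrt{\operatorname{Var}\mu})^+$. Let $w$ be the indicator of the set of Dirac masses. It is upper semicontinuous, and $w(T,\cdot)\le g$.

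Suppose $w-\phi$ has a local maximum at $(t,\mu)$ with $t<T$, where $\phi\in\mathcal T$. If $\mu$ is not a Dirac mass, then $\mathcal H_0\phi\ge0$ by (7). If $\mu=\delta_x$, then $(t,x)\mapsto\phi(t,\delta_x)$ has a local minimum, so again $\mathcal H_0\phi\ge0$. Thus $w$ is a subsolution for unlabelled test functions. But splitting the mass in two gives $v(t,\delta_0)<1=w(t,\delta_0)$ for every $t<T$.
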